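\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Fully commutative elements of type $\tilde A$ by sorting]{Fully commutative elements of type $\tilde A$ \\ by sorting, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fully commutative elements of the affine Coxeter group $W(\tilde A_n)$ are classified by a normal form due to Al Harbat. We give a short proof of this classification. The generators act on binary strings, and the normal form records how a string is sorted by repeatedly exchanging its first $0$ with its last $1$. We then use the same action to recover the two injections of $W^c(\tilde A_{n-1})$ into $W^c(\tilde A_n)$ and the faithfulness of the tower of affine Temperley-Lieb algebras.
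\end{abstract}

\maketitle

\section{Introduction}

An element of a Coxeter group is called {\it fully commutative} when its reduced expressions differ only by exchanges of adjacent commuting generators. Such elements index a basis of the associated Temperley-Lieb algebra \cite{Fan}. In type $A$ they have a normal form that goes back to Jones \cite{Jones}; see also \cite{St97}.

In type $\tilde A$ a normal form was found by Al Harbat \cite[Theorem 2.11]{AH}. It is a product of factors $h(i,r)\,a_{n+1}$, later named {\it bricks}, followed by an element of type $A$, and the substance of the theorem is the list of inequalities that these factors must satisfy. The original proof looks for braids, case by case, in the product of a brick with a generator and in the product of two consecutive factors. It then treats five possible shapes of the first brick. The form was later extended to the whole group \cite{AH2}, by means of a table of exchange formulas between bricks; see also \cite{YOU} for an approach through Gr\"obner-Shirshov bases.

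Our proof starts from two known ideas. The first is that full commutativity in type $\tilde A$ means that neighbouring generators alternate (Green \cite{Green}; Biagioli, Jouhet and Nadeau \cite{BJN}). The second is the action of the generators on circular binary strings, used by Postnikov \cite{Post} and by Korff and Stroppel \cite{KS}, after \cite{BJS} in finite type. The closest work in this direction is that of Benkart and Meinel \cite{BM}, who construct a normal form adapted to this action and point out that it differs from Al Harbat's.

What we add is the observation that {\it exactly one brick acts on each non-constant string}. This brick exchanges the first $0$ with the last $1$ if they are in this order, and otherwise fixes the string. This is the partition step of Hoare's Quicksort \cite{Hoare}, and it accounts for the shape of the normal form: successive exchanges are nested, and once the string is sorted a single brick repeats. Uniqueness and the sufficiency of the inequalities come from the same observation, and no product of bricks has to be inspected for braids. The proof quotes only Tits' word theorem and the normal form in type $A$.

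The sections are arranged as follows.

In Section 2, we introduce the action and prove the classification, Theorem~\ref{FC}.

In Section 3, we obtain the injections $I$ and $J$ of \cite{AH} by appending a digit to a string (Theorem~\ref{IJ}). No normal form is needed for this.

In Section 4, we deduce that the tower of affine Temperley-Lieb algebras is faithful (Theorem~\ref{F}), by the leading term argument of \cite{AH}.

\section{The normal form by sorting}

Let $n\ge 1$. The Coxeter group $W(\tilde A_n)$ has generators $\sigma_1,\dots,\sigma_n,a_{n+1}$, the first $n$ of which generate $W(A_n)$. We put $\sigma_0=\sigma_{n+1}=a_{n+1}$ and read subscripts modulo $n+1$. The {\it neighbours} of $\sigma_x$ are $\sigma_{x-1}$ and $\sigma_{x+1}$. Generators that are not neighbours commute. Neighbours $s,t$ satisfy $sts=tst$ if $n\ge2$, and no braid relation if $n=1$.

Two words in the generators are {\it equivalent}, written $u\sim w$, if they are related by commutations. A word is {\it fully commutative} if it is a reduced expression of a fully commutative element. The set $W^c(\tilde A_n)$ of fully commutative elements is thus the set of equivalence classes of such words. We write $\ell(w)$ for the length of $w$ and $L(w)$ for its {\it affine length}, the number of its letters equal to $a_{n+1}$. Following \cite{AH}, we set
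$$
\lfloor l,d\rfloor=\sigma_l\sigma_{l-1}\cdots\sigma_d,\qquad
\lceil r,n\rceil=\sigma_r\sigma_{r+1}\cdots\sigma_n,\qquad
h(i,r)=\lfloor i,1\rfloor\lceil r,n\rceil ,
$$
where $\lfloor 0,1\rfloor$ and $\lceil n+1,n\rceil$ are empty.

Here are the two classical results that we use. The first is a direct consequence of Tits' word theorem.

\begin{proposition}[{\cite[Theorem 3.3.1]{BB}, \cite[Proposition 2.1]{St96}}]\label{Tits}
A word is fully commutative if and only if no equivalent word has a factor $ss$ or, when $n\ge 2$, a factor $sts$ with $s,t$ neighbours.
\end{proposition}

\begin{theorem}[{\cite{Jones}, \cite[Corollary 5.8]{St97}}]\label{typeA}
Each element of $W^c(A_n)$ has exactly one reduced expression of the form
\begin{equation}\label{jones}
\lfloor l_1,d_1\rfloor\cdots\lfloor l_z,d_z\rfloor
\quad\text{with } z\ge0 \text{ and }
\begin{cases}
1\le l_1<\dots<l_z\le n,\\
1\le d_1<\dots<d_z\le n,\\
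d_e\le l_e \text{ for } 1\le e\le z.
\end{cases}
\end{equation}
\end{theorem}

We call the words (\ref{jones}), including the empty one, {\it Jones words}.

\begin{definition}
A {\it string} is a sequence $c=c_0c_1\cdots c_n$ of $0$'s and $1$'s. The letter $\sigma_x$ {\it acts on} $c$ if $c_{x-1}=1$ and $c_x=0$, and it then exchanges these two digits. In particular $a_{n+1}$ changes $0\cdots1$ into $1\cdots0$. A word {\it acts on} $c$ if its letters, read from left to right, can be applied in turn. Each word thus defines a partial map on strings, with a {\it domain} and an {\it image}.
\end{definition}

Only two letters affect position $x$: the letter $\sigma_x$ needs a $0$ there and leaves a $1$, and $\sigma_{x+1}$ does the opposite. Hence:

\begin{itemize}
\item[$(*)$] {\it A word acts on $c$ if and only if, for every $x$, its letters $\sigma_x$ and $\sigma_{x+1}$ alternate, the first of them (if any) being $\sigma_x$ when $c_x=0$ and $\sigma_{x+1}$ when $c_x=1$.}
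\end{itemize}

In particular equivalent words act on the same strings. The next lemma is the alternation criterion; we include its proof, following \cite[Proposition 2.1]{BJN}.

\begin{lemma}\label{acts}
A word is fully commutative if and only if it acts on some string.
\end{lemma}

\begin{proof}
By $(*)$, a word acts on no string exactly when it has a factor $sus$, with $s$ a letter, in which $u$ misses a neighbour of $s$. For $n=1$ this amounts to having a factor $ss$, so let $n\ge2$. The factors $ss$ and $sts$ are of this kind, so by Proposition~\ref{Tits} a word that acts on a string is fully commutative.

Conversely, suppose there is such a factor $sus$, and take a shortest one. Then $u$ does not contain $s$. It contains the other neighbour $t$ of $s$ at most once, since two occurrences of $t$ would bound a shorter such factor. Commuting the two letters $s$ towards each other produces $ss$ or $sts$.
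\end{proof}

We also need an exchange property, of a kind familiar from chip-firing \cite{BLS}.

\begin{lemma}\label{pull}
Suppose that the words $u$ and $w$ act on the same string, and that each letter occurs in $w$ at least as often as in $u$. Then $w\sim uw'$ for some word $w'$.
\end{lemma}

\begin{proof}
Let $c$ be the string and $\sigma_x$ the first letter of $u$, so that $c_{x-1}=1$ and $c_x=0$. By $(*)$, no neighbour of $\sigma_x$ precedes the first $\sigma_x$ of $w$, which can therefore be commuted to the front. Apply $\sigma_x$ to $c$, remove it from both words, and use induction on the length of $u$.
\end{proof}

Borrowing terms from \cite{AH2}, we call {\it bricks} the words $b(i,r)=h(i,r)\,a_{n+1}$ with $0\le i<r\le n+1$ and $(i,r)\ne(0,1)$. A brick is {\it short} if $r-i\ge2$. The others, namely $b(j,j+1)$ for $1\le j\le n$, are {\it long}. In strings, exponents denote repetition.

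\begin{lemma}\label{sort}
The short and the long bricks act as follows, and on no other strings:
$$
\begin{aligned}
b(i,r)&:\quad 1^i\,0\,y\,1\,0^{n+1-r}\ \longmapsto\ 1^i\,1\,y\,0\,0^{n+1-r}
\qquad (y\in\{0,1\}^{r-i-2}),\\
b(j,j+1)&:\quad 1^j\,0^{n+1-j}\ \longmapsto\ 1^j\,0^{n+1-j}.
\end{aligned}
$$
Consequently, exactly one brick acts on each non-constant string.
\end{lemma}

\begin{proof}
First $\lfloor i,1\rfloor$ needs a prefix $1^i0$, which it turns into $01^i$. Then $\lceil r,n\rceil$ needs a suffix $10^{n+1-r}$, which it turns into $0^{n+1-r}1$; as $r\ge2$, position $0$ is untouched. Finally $a_{n+1}$ exchanges the two end digits. (If $i=0$ or $r=n+1$, the one-digit prefix or suffix is still needed, by $a_{n+1}$.) For a short brick the prefix and the suffix are disjoint, which gives the first line. For a long brick the three steps must be
$$
1^j0^{n+1-j}\ \longmapsto\ 01^j0^{n-j}\ \longmapsto\ 01^{j-1}0^{n-j}1\ \longmapsto\ 1^j0^{n+1-j}.
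$$
A non-constant string either has its first $0$ before its last $1$ or is of the form $1^j0^{n+1-j}$, whence the last assertion.
\end{proof}

\begin{lemma}\label{factor}
Each element of $W^c(\tilde A_n)$ has exactly one reduced expression $b_1\cdots b_m\,v$ in which $b_1,\dots,b_m$ are bricks $(m\ge0)$ and $v$ is a Jones word.
\end{lemma}

\begin{proof}
Let $w$ be a fully commutative word and $c$ a string on which it acts. If $L(w)=0$, apply Theorem~\ref{typeA}. Otherwise $c$ is non-constant; let $b=b(i,r)$ be the brick acting on it. We have $c_x=1$ for $x<i$ and $c_x=0$ for $x\ge r$. By $(*)$, since $w$ contains $\sigma_0$ it contains $\sigma_1,\dots,\sigma_i$, and since it contains $\sigma_{n+1}$ it contains $\sigma_n,\dots,\sigma_r$. The letters of $b$ are distinct, so Lemma~\ref{pull} gives $w\sim bw'$. Moreover every word equivalent to $w$ acts on $c$, so none begins with a brick other than $b$. Existence and uniqueness follow by induction, as $L(w')=L(w)-1$.
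\end{proof}

It remains to see what may follow a brick. For $0\le i$ and $i+2\le r\le n+1$, put
$$
C(i,r)=\{\,c \mid c_x=1 \text{ for } x\le i,\ \ c_x=0 \text{ for } x\ge r-1\,\}.
$$
By Lemma~\ref{sort}, a short brick $b(i,r)$ has image $C(i,r)$, and a long brick $b(j,j+1)$ has image $C(j-1,j+1)$. One lemma therefore covers both.

\begin{lemma}\label{next}
\leavevmode
\begin{enumerate}
\item The bricks whose domain meets $C(i,r)$ are the short bricks $b(i',r')$ with $i<i'<r'<r$ and the long bricks $b(j,j+1)$ with $i<j<r$. Their domains are contained in $C(i,r)$.
\item The domain of the Jones word {\rm(\ref{jones})} meets $C(i,r)$ if and only if $i<l_e<r$ for every $e$ such that $e=1$ or $l_e>l_{e-1}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-constant string lies in $C(i,r)$ exactly when its first $0$ is at a position $>i$ and its last $1$ is at a position $<r-1$. These two positions are $i'$ and $r'-1$ throughout the domain of a short brick $b(i',r')$, and they are $j$ and $j-1$ on the domain of $b(j,j+1)$.

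(2) The factor $\lfloor l,d\rfloor$ acts exactly when there is a $0$ at position $l$ and there are $1$'s at positions $d-1,\dots,l-1$. It carries this $0$ to position $d-1$.

Suppose that the word acts on $c\in C(i,r)$, and that $e=1$ or $l_e>l_{e-1}+1$. The first $e-1$ factors do not touch positions $l_e-1$ and $l_e$, so $c$ reads $10$ there. Hence $l_e>i$ and $l_e-1<r-1$.

Conversely, assume the condition, and let $c$ be the string whose zeros are at the positions in $\{l_1,\dots,l_z\}\cup\{r-1,\dots,n\}$. These all exceed $i$, so $c\in C(i,r)$. Whenever $l_e\ge r$ we have $e>1$ and $l_{e-1}=l_e-1$, so $l_1,\dots,l_z$ are the positions of the {\it first} $z$ zeros of $c$. The factors now act in turn, the $e$-th one carrying the $e$-th zero from $l_e$ to $d_e-1$. Indeed the earlier zeros have gone to the positions $d_1-1,\dots,d_{e-1}-1$, all smaller than $d_e-1$.
\end{proof}

We can now read off the classification.

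\begin{theorem}[{Al Harbat \cite[Theorem 2.11]{AH}}]\label{FC}
Every $w\in W^c(\tilde A_n)$ with $L(w)\ge1$ has exactly one reduced expression
\begin{equation}\label{normal}
h(i_1,r_1)\,a_{n+1}\cdots h(i_p,r_p)\,a_{n+1}\ \bigl(h(j,j+1)\,a_{n+1}\bigr)^k\ v
\end{equation}
in which $p,k\ge0$, $p+k\ge1$, $v=\lfloor l_1,d_1\rfloor\cdots\lfloor l_z,d_z\rfloor$ is a Jones word, and:
\begin{itemize}
\item[(a)] if $p>0$, then $0\le i_1<\dots<i_p<r_p<\dots<r_1\le n+1$ and $r_p-i_p\ge2$;
\item[(b)] if $k>0$, then $1\le j\le n$, and moreover $i_p<j<r_p$ when $p>0$;
\item[(c)] if $k>0$, then $l_e=j+e-1$ for $1\le e\le z$;
\item[(d)] if $k=0$ and $z\ge1$, then $i_p<l_1<r_p$, and $l_e<r_p$ for every $e\ge2$ such that $l_e>l_{e-1}+1$.
\end{itemize}
In particular $L(w)=p+k$ and $2p\le n+1$. Conversely, all these words are reduced expressions of fully commutative elements.
\end{theorem}

\begin{proof}
By Lemmas~\ref{acts} and~\ref{factor}, it suffices to show that these are exactly the words $b_1\cdots b_m\,v$, $m\ge1$, that act on some string. By Lemma~\ref{next}(1), if the domain of a brick meets the image of another, it is contained in that image. By induction, a product of bricks with non-empty domain has the same image as its last brick. So $b_1\cdots b_m\,v$ acts on some string if and only if the domain of each of $b_2,\dots,b_m,v$ meets the image of the preceding brick.

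Now apply Lemma~\ref{next}. After a long brick $b(j,j+1)$, whose image is $C(j-1,j+1)$, it allows only the same brick again, or a Jones word with $l_1=j$ and consecutive $l_e$. This gives the shape (\ref{normal}) and condition (c). After a short brick $b(i,r)$, whose image is $C(i,r)$, it allows a short brick, a long brick or a Jones word precisely under the conditions (a), (b) and (d) respectively. Finally (a) gives $2p\le r_1-i_1\le n+1$.
\end{proof}

\begin{example}
Let $n=5$. The string $010110$ is sorted in two exchanges:
$$
010110\ \xrightarrow{\ b(0,5)\ }\ 110100\ \xrightarrow{\ b(2,4)\ }\ 111000\ \xrightarrow{\ b(3,4)\ }\ 111000 .
$$
So every word of affine length $m\ge2$ that acts on it has a normal form
$$
(\sigma_5a_6)\,(\sigma_2\sigma_1\sigma_4\sigma_5a_6)\,(\sigma_3\sigma_2\sigma_1\sigma_4\sigma_5a_6)^{m-2}\,v .
$$
In general, if $k>0$ and $w$ acts on $c$, then $j$ is the number of $1$'s in $c$, and $p$ is the number of $0$'s among its first $j$ digits.
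\end{example}

\section{The two injections of fully commutative elements}

Let $n\ge2$. For a word $w$ in the generators $\sigma_1,\dots,\sigma_{n-1},a_n$ of $W(\tilde A_{n-1})$, let $I(w)$ be the word obtained by replacing every $a_n$ with $\sigma_na_{n+1}$, and $J(w)$ the word obtained by replacing every $a_n$ with $a_{n+1}\sigma_n$. Both have length $\ell(w)+L(w)$ and affine length $L(w)$. A substitution of this kind also appears in \cite{BM}, for nilTemperley-Lieb algebras.

\begin{theorem}[{\cite[Theorem 4.2]{AH}}]\label{IJ}
The substitutions $I$ and $J$ take fully commutative words to fully commutative words. They induce injections $W^c(\tilde A_{n-1})\to W^c(\tilde A_n)$, and the intersection of the two images is $W^c(A_{n-1})$.
\end{theorem}

\begin{proof}
Let $c=c_0\cdots c_{n-1}$. The letter $a_n$ moves a $1$ from position $n-1$ to position $0$ of $c$. The word $\sigma_na_{n+1}$ does the same to $c0$, and $a_{n+1}\sigma_n$ does the same to $c1$, under the same conditions and restoring the appended digit. Therefore
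$$
I(w)\text{ acts on }c0\iff w\text{ acts on }c\iff J(w)\text{ acts on }c1,
$$
and the first assertion follows from Lemma~\ref{acts}. The substitutions respect equivalence, because a letter $\sigma_x$ that commutes with $a_n$ has $2\le x\le n-2$ and so commutes with $\sigma_n$ and $a_{n+1}$.

Suppose that $w$ acts on $c$ and that $I(w)\sim I(w')$ or $J(w)\sim J(w')$. Then $w'$ also acts on $c$, and it has the same letters as $w$ with the same multiplicities. So $w\sim w'$ by Lemma~\ref{pull}. Finally, $I$ and $J$ fix the words of affine length $0$. In positive affine length, the first letter from $\{\sigma_n,a_{n+1}\}$ is $\sigma_n$ in any $I(w)$ and $a_{n+1}$ in any $J(w')$, so these words are never equivalent.
\end{proof}

\section{Faithfulness of the Temperley-Lieb tower}

As in \cite{AH}, we work over an integral domain $K$ of characteristic $0$ with a fixed unit $q$. For $n\ge1$, the $K$-algebra $\widehat{TL}_{n+1}(q)$ has one generator $g_s$ for each generator $s$ of $W(\tilde A_n)$. The relations are $g_s^2=(q-1)g_s+q$, the commutation of $g_s$ and $g_t$ when $s,t$ are not neighbours, and, for neighbours $s,t$ when $n\ge2$,
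\begin{equation}\label{V}
g_sg_tg_s=g_tg_sg_t=-(g_sg_t+g_tg_s+g_s+g_t+1).
\end{equation}
For a word $u$, let $g_u$ be the corresponding product of generators. The $g_w$ with $w\in W^c(\tilde A_n)$ form a basis \cite[Proposition 1]{Fan}. We write $t_w$ instead of $g_w$ in $\widehat{TL}_n(q)$.

The tower starts with the inclusion $R_1$ of $\widehat{TL}_1(q)=K$ in $\widehat{TL}_2(q)$. For $n\ge2$ it continues with
$$
R_n:\widehat{TL}_n(q)\longrightarrow\widehat{TL}_{n+1}(q),\qquad
t_{\sigma_x}\mapsto g_{\sigma_x}\ \ (1\le x<n),\qquad
t_{a_n}\mapsto g_{\sigma_n}g_{a_{n+1}}g_{\sigma_n}^{-1}.
$$
This respects the relations. Indeed $R_n(t_{a_n})$ also equals $g_{a_{n+1}}^{-1}g_{\sigma_n}g_{a_{n+1}}$, so the image of the pair $(t_{\sigma_x},t_{a_n})$ is conjugate to $(g_{\sigma_x},g_{a_{n+1}})$ if $x\le n-2$, and to $(g_{\sigma_{n-1}},g_{\sigma_n})$ if $x=n-1\ge2$. For $n=2$ there are only quadratic relations to check.

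\begin{theorem}[{\cite[Theorem 5.4]{AH}}]\label{F}
The homomorphism $R_n$ is injective for every $n\ge1$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $F_N$ be the span of the $g_u$ for words $u$ of length at most $N$. If $u$ has length $N$ and is not fully commutative, then $g_u\in F_{N-1}$, by Proposition~\ref{Tits} and the relations. Thus $F_N$ is spanned by the basis elements of length at most $N$. From $g_s^{-1}=q^{-1}g_s+q^{-1}-1$ and (\ref{V}) we get
$$
R_n(t_{a_n})\equiv-g_{\sigma_n}g_{a_{n+1}}-q^{-1}g_{a_{n+1}}g_{\sigma_n}\pmod{F_1}.
$$

Let $w\in W^c(\tilde A_{n-1})$, $m=L(w)$ and $N=\ell(w)+m$. If $m=0$, then $R_n(t_w)=g_{I(w)}$. If $m>0$, expanding $R_n(t_w)$ modulo $F_{N-1}$ replaces each $a_n$ with either $\sigma_na_{n+1}$ or $a_{n+1}\sigma_n$. The letters $\sigma_n$ and $a_{n+1}$ alternate only if the same choice is made every time, so
$$
R_n(t_w)\equiv(-1)^m g_{I(w)}+(-q)^{-m}g_{J(w)}\pmod{F_{N-1}}.
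$$
Given a non-zero element $\sum\lambda_wt_w$, choose $w$ with $\lambda_w\ne0$ and $\ell(w)+L(w)$ maximal. By Theorem~\ref{IJ}, the coefficient of $g_{I(w)}$ in the image of this element is $\pm\lambda_w\ne0$.
\end{proof}

\end{document}
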